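\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Anagram-free Colouring of Cubic Graphs,\\ Planar Graphs and Trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson and Wood showed that no fixed number of colours suffices to colour every graph of maximum degree $3$ without creating an anagram along a path. We show that cubic graphs on $n$ vertices can require $\Omega(n)$ colours, which is optimal, and that the same holds for $k$-anagrams for every fixed $k$. Planar graphs of maximum degree $3$ can require $\Omega(\sqrt n/\log n)$ colours, which is optimal up to the logarithm. We also show that the complete binary tree of height $h$ has anagram-free chromatic number $h\,2^{-(2/\sqrt3+o(1))\sqrt{\log h\log\log h}}$, and that the maximum over all $n$-vertex trees is $\Theta(\log n/\log\log n)$.
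\end{abstract}

\section{Introduction}

A non-empty word $W_1W_2$ is an \emph{anagram} if $W_2$ is a rearrangement of $W_1$. Ker\"anen \cite{Ker} found arbitrarily long words on four letters in which no block of consecutive letters is an anagram. Alon, Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR} proposed the corresponding problem for graphs. Call a vertex colouring of $G$ \emph{anagram-free} if the colours along no path form an anagram, and let the \emph{anagram-free chromatic number} $\phi(G)$ be the least number of colours in such a colouring. This parameter was first studied, independently, by Wilson and Wood \cite{WW} and by Kam\v{c}ev, {\L}uczak and Sudakov \cite{KLS}. It is monotone under taking subgraphs. Throughout, $\log$ has base $2$.

\subsection{Graphs of maximum degree 3}

Ker\"anen's theorem implies that $\phi$ is bounded on graphs of maximum degree $2$. The main theorem of Wilson and Wood \cite{WW} is that it is unbounded on graphs of maximum degree $3$. Their examples need a number of colours that is logarithmic in the number $n$ of vertices. Larger bounds were known for larger degrees. Kam\v{c}ev et al.\ \cite{KLS} constructed $4$-regular graphs with $\phi\geq\sqrt n/\log n$, and proved that random $d$-regular graphs have $\phi\geq(1-O(\log d/d))n$ when $d$ is sufficiently large. They suggested that linear growth should already occur for cubic graphs. We confirm this.

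\begin{theorem}\label{thm:cubic}
There is a constant $\eps>0$ such that, for every even $n\geq4$, some cubic graph $G$ on $n$ vertices has $\phi(G)\geq\eps n$.
\end{theorem}

The examples of Wilson and Wood are planar. Every planar graph has $\phi=O(\sqrt n)$ \cite{KLS}, but the best lower bound for planar graphs was $\Omega(\log n)$, even without a degree restriction \cite{KLS,CDM}. Kam\v{c}ev et al.\ asked whether a positive power of $n$ is possible. We determine the exponent.

\begin{theorem}\label{thm:planar}
There are $n$-vertex planar graphs $G$ of maximum degree $3$ with $\phi(G)=\Omega(\sqrt n/\log n)$.
\end{theorem}

\subsection{Trees}

Let $T_h$ be the complete binary tree of height $h$. The previous bounds were
\[
\sqrt{h/\log h}\leq\phi(T_h)\leq(\tfrac12+o(1))h,
\]
from \cite{KLS} and \cite{WW} respectively. Neither has the right order.

\begin{theorem}\label{thm:binary}
$\phi(T_h)=h\,2^{-(2/\sqrt3+o(1))\sqrt{\log h\log\log h}}$.
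\end{theorem}

In the colouring that gives the upper bound, every path has a colour that occurs an odd number of times. Such \emph{parity vertex colourings} are always anagram-free. So Theorem~\ref{thm:binary} also holds for the parity vertex chromatic number of $T_h$, which was known to lie between $\Omega(\sqrt h)$ and $O(h)$ \cite{CKP,Sou}.

Every tree on $n$ vertices has $\phi=O(\log n)$, and Kam\v{c}ev et al.\ asked whether this order is attained. It is not. The lower bound in the next theorem comes from \cite{WW}; the upper bound is new.

\begin{theorem}\label{thm:trees}
The maximum of $\phi(T)$ over all trees $T$ on $n$ vertices is $\Theta(\log n/\log\log n)$.
\end{theorem}

\subsection{$k$-anagram-free colouring}

A non-empty word $W_1\ldots W_k$ is a \emph{$k$-anagram} if the $W_i$ are rearrangements of one another. Let $\phi_k(G)$ be the least number of colours needed to avoid $k$-anagrams on the paths of $G$, so that $\phi_2=\phi$. Wilson and Wood \cite{WW} proved that $\phi_k$ is unbounded on graphs of maximum degree $k+1$, and asked whether one degree works for all $k$. Degree $3$ works, and the growth is again linear.

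\begin{theorem}\label{thm:k}
There are positive constants $\eps_2,\eps_3,\ldots$ such that, for every even $n\geq4$, some cubic graph $G$ on $n$ vertices has $\phi_k(G)\geq\eps_kn$ for all $k\geq2$.
\end{theorem}

Theorem~\ref{thm:cubic} is the case $k=2$.

\section{Lower Bounds}

To prove Theorems~\ref{thm:planar} and~\ref{thm:k} we first find a path whose parts have nearly the same colours, and then remove the remaining error by local detours. Correcting a near-anagram in this way is an idea of Bazargani, Carmi, Dujmovi\'c and Morin \cite{BCDM}, who used it to show that $\phi$ is unbounded on $2\times n$ grids. Carmi, Dujmovi\'c and Morin \cite{CDM} ran the two halves of an anagram side by side through a blown-up path, and Kam\v{c}ev et al.\ \cite{KLS} reduced degrees by substituting cubic graphs for vertices. We use both devices.

\subsection{Rounding}

The following lemma is a form of the Beck--Fiala theorem \cite{BF}; see also \cite{BG}. Its error term does not depend on the dimension, which for us grows with the number of colours.

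\begin{lemma}\label{lem:round}
Consider finitely many independent random variables, each with finitely many values, divided into $q$ classes. Let $Z=\sum_\alpha Z_\alpha$ be a finite sum of random vectors, where each $Z_\alpha$ is a function of at most one variable from each class. Suppose that, for each variable, the terms depending on it satisfy $\sum\max\|Z_\alpha\|_1\leq L$. Then some outcome has $\|Z-\E Z\|_\infty\leq2qL$.
\end{lemma}

\begin{proof}
First let $q=1$. Up to a constant, $Z=\sum_sz_s(\xi_s)$, where the $\xi_s$ are the variables and $\|z_s(a)\|_1\leq L$ for all $s$ and $a$. Start with the weights $\lambda_{s,a}=\Pr(\xi_s=a)$. Call $(s,a)$ \emph{floating} if $0<\lambda_{s,a}<1$. Call a coordinate $j$ \emph{active} if the sum of $|z_s(a)_j|$ over floating pairs exceeds $2L$.

Suppose there are $N>0$ floating pairs. Fewer than $N/2$ coordinates are active. At most $N/2$ indices $s$ occur in floating pairs, since $\sum_a\lambda_{s,a}=1$. So we can move the floating weights along a line, preserving each $\sum_a\lambda_{s,a}$ and each active coordinate of $\sum\lambda_{s,a}z_s(a)$, until some weight reaches $0$ or $1$. Repeat until no pair floats; the weights then describe an outcome. A coordinate is constant while it is active, and afterwards changes by at most $2L$ in total.

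For general $q$, fix the classes one at a time. At each step apply the case $q=1$ to the conditional expectation of $Z$ given the current class and the values already fixed.
\end{proof}

\subsection{From balanced paths to anagrams}

We need a gadget in which any single vertex can be made optional.

\begin{lemma}\label{lem:gadget}
For every $D\geq2$ there is a plane graph $Q$ on $50D$ vertices with the following properties. There are $2D$ vertices of degree $2$, called \emph{ports}, all on the outer face, and the other vertices have degree $3$. For all distinct ports $p,q$ and every vertex $v\notin\{p,q\}$, there are two $pq$-paths with vertex sets $A$ and $A\cup\{v\}$, where $v\notin A$.
\end{lemma}

\begin{proof}
Let $B$ be the cube minus a vertex: a hexagon $x_1y_3x_2y_1x_3y_2$ and a vertex $z$ adjacent to $y_1,y_2,y_3$. Draw the prism $C_{2D}\,\square\,K_2$ as two concentric cycles joined by spokes. Replace each vertex of the outer cycle by a copy of $B$, attaching the spoke at $x_3$ and the two cycle edges at $x_1$ and $x_2$, so that $x_1y_3x_2$ lies on the outer face. Each replacement keeps the graph cubic and $3$-connected. Subdivide the edge $x_1y_3$ of each copy by a port, and call the result $J$. Obtain $Q$ by replacing each of the $16D$ vertices of degree $3$ in $J$ by a triangle. A path between ports of $J$ lifts to $Q$, and in each triangle that it visits we may use either two vertices or all three.

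We use the following fact.
\begin{quote}
$(*)$ Let $J'$ arise from a $3$-connected cubic graph by subdividing some edges once. Let $p,q$ be distinct subdividing vertices, and let $e$ be an edge at a vertex $u$ of degree $3$. Then $J'-e$ has a $pq$-path through $u$.
\end{quote}
To see this, delete $e$, and also its other end if that is a subdividing vertex. The remaining graph is $2$-connected, so any three distinct vertices lie on a path in any prescribed order. Apply this to $p,u,q$. If $p$ or $q$ was deleted, use its neighbour other than $u$ in its place and then extend the path.

Suppose $v$ lies in the triangle replacing $u$, and let $e$ be the edge of $J$ attached at $v$. The path given by $(*)$ has two lifts that differ exactly in $v$.

Now suppose $v$ is a port. Contract its copy of $B$, together with $v$, to a vertex $u$. By $(*)$ there is a $pq$-path through $u$ that avoids the spoke at $u$. Replace $u$ by either $x_1y_2x_3y_1zy_3x_2$ or $x_1vy_3zy_2x_3y_1x_2$, and lift using all three vertices of each triangle. The two paths differ exactly in $v$.
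\end{proof}

Pair consecutive ports of $Q$ to form $D$ \emph{bundles}. Given a graph $Y$ of maximum degree at most $D$, define $\widehat Y$ as follows. Take a copy $Q_y$ of $Q$ for each vertex $y$, and assign distinct bundles of $Q_y$ to the edges at $y$. For each edge of $Y$, join its two bundles by a matching of two edges. Then $\widehat Y$ has maximum degree $3$. If $Y$ is planar, we assign the bundles in the cyclic order of the edges at $y$, which allows $\widehat Y$ to be planar. The vertices of $Q_y$ are said to lie \emph{over} $y$.

Let $P=P_1\ldots P_k$ be a path in $Y$, divided into $k\geq2$ non-empty subpaths. The \emph{type} of an internal vertex of $P$ is the unordered pair of bundles of $Q$ assigned to its two edges in $P$. The type of an end of $P$ consists of the bundle assigned to its edge in $P$ and an arbitrary \emph{spare} bundle. Now colour $\widehat Y$. A vertex over $y\in V(P)$ has \emph{label} $(j,v,\tau)$ if it has colour $j$, it is the copy of $v\in V(Q)$, and $y$ has type $\tau$. Let $n_i(j,v,\tau)$ be the number of vertices over $P_i$ with this label. Let $N_j$ be the number of vertices of colour $j$ over $P$.

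\begin{lemma}\label{lem:lift}
For all $D,k\geq2$ there is $\delta\in(0,1)$ with the following property. Suppose that for every colour $j$ with $N_j>0$, and all $i,i',v,\tau$,
\begin{equation}\label{eq:balanced}
|n_i(j,v,\tau)-n_{i'}(j,v,\tau)|+1\leq\delta N_j .
\end{equation}
Then $\widehat Y$ contains a $k$-anagram.
\end{lemma}

\begin{proof}
A \emph{route} for two ports is a pair $(A,A')$ of vertex sets of paths in $Q$ between them, with $A\subset A'$ and $|A'\setminus A|=1$. Make the following choices uniformly and independently. For each edge of $P$, choose one of the two corresponding edges of $\widehat Y$. At each end of $P$, choose a port of the spare bundle. For each $y\in V(P)$, choose a list containing one route for every pair of ports of $Q_y$.

The first two kinds of choice select two ports of $Q_y$. Let $(A_y,A'_y)$ be the listed route for them. Its distribution depends only on the type of $y$. For each $v\in V(Q_y)$, with probability at least $1/2$ neither selected port is $v$. So Lemma~\ref{lem:gadget} gives $\Pr(A'_y\setminus A_y=\{v\})\geq\eta$ for some $\eta=\eta(D)>0$.

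Let $a_{ij}$ and $a'_{ij}$ count the vertices of colour $j$ in $\bigcup_{y\in P_i}A_y$ and $\bigcup_{y\in P_i}A'_y$ respectively. There are at most $\mu:=50D^3$ pairs $(v,\tau)$. By \eqref{eq:balanced}, at least $(1/k-\mu\delta)N_j$ vertices over $P_i$ have colour $j$. Hence
\[
|\E a_{ij}-\E a_{i'j}|\leq\mu\delta N_j
\qquad\text{and}\qquad
\E(a'_{ij}-a_{ij})\geq\eta(1/k-\mu\delta)N_j .
\]

The vector of all the $a_{ij}$ and $a'_{ij}$ is a sum of one term for each $y\in V(P)$, of $\ell_1$-norm at most $100D$. Each random choice affects at most two terms. Put the lists in one class, and put the other choices alternately along $P$ into two more classes. Lemma~\ref{lem:round} gives an outcome in which every coordinate is within $1200D$ of its mean. If $N_j>0$ then $1\leq\delta N_j$, so for all $i,i'$,
\[
a'_{ij}-a_{i'j}\geq\big(\eta(1/k-\mu\delta)-\mu\delta-2400D\delta\big)N_j\geq0,
\]
provided $\delta$ is small enough.

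Thus $m_j:=\max_ia_{ij}$ satisfies $a_{ij}\leq m_j\leq a'_{ij}$ for all $i,j$. Exactly $a'_{ij}-a_{ij}$ vertices $y$ of $P_i$ have an optional vertex $A'_y\setminus A_y$ of colour $j$. Use $A'_y$ for $m_j-a_{ij}$ of them and $A_y$ for the rest. The resulting paths join up to form a path in $\widehat Y$. Its part over each $P_i$ has exactly $m_j$ vertices of colour $j$, for every $j$, so it is a $k$-anagram.
\end{proof}

\subsection{Cubic graphs}

We use two standard results. First, there is $\alpha\in(0,1)$ such that, for every large even $m$, some cubic graph $X$ on $m$ vertices has at least $\alpha|U|$ edges leaving each set $U$ of at most $m/2$ vertices \cite{Bol}. Second, the vertices of any connected graph can be ordered so that consecutive vertices are at distance at most $3$ \cite{Sek}.

\begin{restate}{thm:k}
There are positive constants $\eps_2,\eps_3,\ldots$ such that, for every even $n\geq4$, some cubic graph $G$ on $n$ vertices has $\phi_k(G)\geq\eps_kn$ for all $k\geq2$.
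\end{restate}

\begin{proof}
Fix $k$ and take $X$ as above. If $Z\subseteq V(X)$ and $|Z|<\alpha m/12$, then $X-Z$ has a component with more than $m/2$ vertices. Otherwise some union of components has between $m/4$ and $m/2$ vertices, and at most $3|Z|<\alpha m/4$ edges leave it.

Let $Y$ have vertex set $V(X)\times[k]$, where distinct vertices $(x,i)$ and $(x',i')$ are adjacent if $\operatorname{dist}_X(x,x')\leq3$. Its maximum degree is less than $D:=22k$. Take $\delta$ from Lemma~\ref{lem:lift} and put $K:=(1800kD+3)/\delta$. We show that every colouring of $\widehat Y$ with $c<\alpha m/(12K)$ colours contains a $k$-anagram.

Start with $Z=\emptyset$, and let $S$ always denote the vertex set of the large component of $X-Z$. Suppose some colour occurs over $S\times[k]$, but fewer than $K$ times. Then add to $Z$ every $x\in S$ for which this colour occurs over $\{x\}\times[k]$, and repeat. Since $S$ only shrinks, no colour is treated twice. So $|Z|\leq Kc<\alpha m/12$ throughout, and the large component always exists. At the end, each colour occurs over $S\times[k]$ either not at all or at least $K$ times.

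Order $S$ as $x_1,\ldots,x_s$ with consecutive vertices at distance at most $3$. Take independent uniform permutations $\pi_1,\ldots,\pi_s$ of $[k]$. Let $P_i$ be the path
\[
(x_1,\pi_1(i)),\ (x_2,\pi_2(i)),\ \ldots,\ (x_s,\pi_s(i)),
\]
reversed when $i$ is even. Then $P=P_1\ldots P_k$ is a path in $Y$ with vertex set $S\times[k]$.

Define $n'_i(j,v,\tau)$ like $n_i(j,v,\tau)$, but ignoring the two ends of $P_i$. By symmetry its mean does not depend on $i$. The vector of all these numbers is a sum of one term for each $t$ with $1<t<s$. This term depends only on $\pi_{t-1},\pi_t,\pi_{t+1}$ and has $\ell_1$-norm $50kD$. Apply Lemma~\ref{lem:round} with $q=3$ and $L=150kD$. In some outcome each $n'_i(j,v,\tau)$ is within $900kD$ of its mean, and then
\[
|n_i(j,v,\tau)-n_{i'}(j,v,\tau)|+1\leq1800kD+3=\delta K\leq\delta N_j
\]
whenever $N_j>0$. Lemma~\ref{lem:lift} gives a $k$-anagram.

So $\widehat Y$ has $1100k^2m$ vertices and $\phi_k(\widehat Y)\geq\alpha m/(12K)$. Take two copies of $\widehat Y$ and join corresponding vertices of degree $2$ to obtain a cubic graph. Finally, given $n$, take for each $k$ the largest such graph with at most $n/2^k$ vertices, if there is one. Let $G$ be the disjoint union of these graphs and a cubic graph on the remaining vertices. For each $k$ this gives $\phi_k(G)\geq\eps_kn$ for all large $n$. Decreasing $\eps_k$ covers the other values of $n$.
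\end{proof}

\subsection{Planar graphs}

In a planar graph the two halves of a path cannot exchange places freely. Instead we cut a grid into small cells by a sparse network of corridors, and give each cell to one half.

\begin{restate}{thm:planar}
There are $n$-vertex planar graphs $G$ of maximum degree $3$ with $\phi(G)=\Omega(\sqrt n/\log n)$.
\end{restate}

\begin{proof}
Take $\delta$ from Lemma~\ref{lem:lift} with $D=4$ and $k=2$. Fix an even integer $\ell$ and $\beta>0$ with $54/\ell+407\beta\leq\delta/2$. Distances in the plane are measured in the $\ell_\infty$-norm.

A \emph{block} is a square $[a\ell,(a+1)\ell)\times[b\ell,(b+1)\ell)$ with $a,b\in\Z$. A \emph{site} is a point of $(\frac12\Z)^2$. Both $\Z^2$ and the set of sites are regarded as square grid graphs. For large $t$, let $Y$ be the $4\ell t\times4\ell t$ grid. Partition $Y$ into $4$-cycles, which we identify with the sites in the blocks with $0\leq a,b<t$. The planar graph $\widehat Y$ has $n=\Theta(t^2)$ vertices. We show that every colouring of $\widehat Y$ with $c\leq\beta t/(10(1+\ln n))$ colours contains an anagram.

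\medskip\noindent\emph{Step 1: removing holes.}
A \emph{configuration} consists of an integer $r\geq0$ and a finite family of squares of blocks, called \emph{holes}. Its \emph{board} is the square of blocks with $r\leq a,b<t-r$. A block of the board that is in no hole is \emph{live}, as are its sites. The \emph{cost} of the configuration is $r+\sum(s+10)$, where $s$ runs over the side lengths of the holes, measured in blocks. Let $\nu_j$ be the number of vertices of colour $j$ over live sites, and put
\[
\Psi:=\sum_j\Big(1+\frac12+\dots+\frac1{\nu_j}\Big).
\]
Choose a configuration that minimises $\Psi+\beta\cdot\text{cost}$. The empty configuration has $\Psi\leq c(1+\ln n)$, so the chosen one has cost at most $t/10$.

Give each vertex of colour $j$ over a live site the \emph{weight} $1/\nu_j$, and give all other vertices weight $0$. The weight of a set of sites or blocks is the total weight over it. Removing live blocks decreases $\Psi$ by at least their weight. The \emph{rim} of a hole is the layer of blocks surrounding it, and the rim of the board is its outermost layer of blocks. Minimality gives the following.
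\begin{enumerate}[(a)]
\item Each block has weight at most $11\beta$, since we could make it a hole. In particular $1\leq11\beta\nu_j$ whenever $\nu_j>0$.
\item Each rim has weight at most $2\beta$, since we could enlarge the hole or increase $r$.
\item Any two holes are separated by at least ten rows or ten columns of blocks. Otherwise holes of sides $s$ and $s'$ could be replaced by one of side $s+s'+9$. Likewise each hole lies in the board, at least ten blocks from each of its sides, since otherwise we could discard it and increase $r$ by $s+9$.
\end{enumerate}
Call a live block \emph{inner} if it is in no rim; its eight neighbours are then live. By (c), the inner blocks form a non-empty set that is connected through common sides.

\medskip\noindent\emph{Step 2: choosing corridors.}
For each inner block $B$, choose $\rho_B\in\{1,\ldots,\ell/2\}$ uniformly and independently. Let $F_B$ be the cycle of integer points at distance $\rho_B$ from $B\cap\Z^2$, and let $F:=\bigcup_BF_B$. The cycles of two blocks with a common side intersect, so $F$ is connected. Call a site \emph{near} if it is within distance $1$ of $F$. Every site that is not live is at distance at least $\ell/2$ from $F$.

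Let the $j$th coordinate of $Z_B$ be the weight of the vertices of colour $j$ over sites within distance $1$ of $F_B$. By (a), $\|Z_B\|_1\leq99\beta$. A given site can be within distance $1$ of $F_B$ for at most nine blocks $B$, and for at most three values of each $\rho_B$. So each coordinate of $\sum_BZ_B$ has mean at most $54/\ell$. By Lemma~\ref{lem:round} we can fix the $\rho_B$ so that
\begin{equation}\label{eq:near}
\text{each colour has weight at most $54/\ell+198\beta$ over near sites.}
\end{equation}

A \emph{cell} is a component of $\Z^2-F$. Exactly one cell is infinite. The \emph{corners} of a site are the one, two or four integer points closest to it. For a cell $C$, let $C^*$ be the connected set of sites whose corners all lie in $C$. Every site with no corner in $F$ lies in one such set.

If $C$ meets an inner block $B$, then $F_B$ encloses $C$, so $C^*$ has weight at most $99\beta$. Otherwise, by (c), $C$ lies within one hole and its rim, or within the rim and exterior of the board. Each site shares a block with one of its corners, so in this case $C^*$ has weight at most $2\beta$. The infinite cell falls in the second case.

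For a finite cell $C$, let $C^\circ$ be the set of live sites of $C^*$. Each hole lies in a single set $C^*$, together with the cycle of sites surrounding it. Hence $C^\circ$ is connected. Fix a spanning tree $T_C$ of $C^\circ$.

\medskip\noindent\emph{Step 3: connecting the cells.}
Give each finite cell an \emph{owner}, $1$ or $2$, arbitrarily for now. We find disjoint connected sets $S_1,S_2$ of live sites such that $C^\circ\subseteq S_i$ whenever $C$ has owner $i$, and all other sites of $S_1\cup S_2$ are near.

Let $\Lambda\subseteq\Z^2$ be the connected plane graph consisting of a spanning tree of $F$, the subgraphs induced by the cells with owner $1$, and one edge from each of these cells to $F$. Every cycle of $\Lambda$ lies in a cell $C$ with owner $1$. Since $\Z^2-C$ is connected and unbounded, the cycle encloses no point of $\Z^2-C$. So every cell that does not have owner $1$ lies in the outer face of $\Lambda$. Let $S_1$ consist of the sites on $\Lambda$ and the sets $C^*$ with owner $1$. It is connected and avoids the outer face.

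The points of the outer face at distance $1/4$ from $\Lambda$ form a closed curve. Let $\Gamma$ consist of the centres of the unit squares and unit edges of $\Z^2$ that this curve meets. Then $\Gamma$ is a connected set of sites in the outer face. Each of its sites has a corner in $\Lambda$ and is not in $S_1$, so it has a corner in $F$ and is near. Also, $\Gamma$ contains the midpoint of every edge from $F$ to a cell that does not have owner $1$. So the union $S_2$ of $\Gamma$ and the sets $C^*$ with owner $2$ is connected. Finally, delete the holes from $S_1$ and $S_2$. As before, this preserves connectivity.

Extend the trees $T_C$ with owner $i$ to a spanning tree of $S_i$. For each edge of this tree, take the two corresponding $4$-cycles of $Y$, and exchange their two facing sides for the two edges between them. This merges the $4$-cycles of $S_i$ into a single cycle. An edge from $F$ to the infinite cell provides adjacent near sites, one in $S_1$ and one in $S_2$. Delete the facing sides of their $4$-cycles and add one edge between them. We obtain a path $P=P_1P_2$ in $Y$, where $P_i$ covers exactly the $4$-cycles of $S_i$.

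\medskip\noindent\emph{Step 4: choosing the owners.}
Consider a site of $C^\circ$ that is not near. All its neighbours lie in $C^*$, so the tree edges at this site are exactly those of $T_C$. Hence the labels over it do not depend on the choice of owners. Let $z_C(j,v,\tau)$ be the weight of the vertices with label $(j,v,\tau)$ over such sites. Then $\|z_C\|_1\leq99\beta$. Lemma~\ref{lem:round}, applied to uniform random signs, gives signs with $\|\sum_C\pm z_C\|_\infty\leq198\beta$. Assign the owners according to these signs. By \eqref{eq:near} and (a), if $\nu_j>0$ then
\[
|n_1(j,v,\tau)-n_2(j,v,\tau)|+1\leq(54/\ell+407\beta)\nu_j\leq\delta\nu_j/2 .
\]
Every live site missed by $P$ is near or lies in $C^*$ for the infinite cell $C$. So $N_j\geq(1-54/\ell-200\beta)\nu_j\geq\nu_j/2$. Thus \eqref{eq:balanced} holds, and Lemma~\ref{lem:lift} gives an anagram.
\end{proof}

\subsection{Complete binary trees}

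The lower bounds in \cite{CKP,KLS} rest on the following observation. If two vertices have the same colour as their least common ancestor, then their paths to the root must have different colour multisets. Those proofs apply it to one colour. We apply it to all colours at once, using a compression argument over many scales. The argument is similar in spirit to the information-transfer method of P\u{a}tra\c{s}cu and Demaine \cite{PD}.

\begin{theorem}\label{thm:binarylower}
$\phi(T_h)\geq h\,2^{-(2/\sqrt3+o(1))\sqrt{\log h\log\log h}}$.
\end{theorem}

\begin{proof}
By monotonicity we may assume that $h=2^H$. Fix $a>0$ and put $\gamma:=a\sqrt{H\log H}$. Suppose that, for arbitrarily large $H$, there is an anagram-free colouring of $T_h$ with $c\leq h2^{-\gamma}$ colours. We show that $a\leq2/\sqrt3$.

Let $M(v)$ be the multiset of colours on the path from the root to $v$. A \emph{certificate} is a set of pairs $(j,M)$, each consisting of a colour and a multiset. A leaf \emph{satisfies} the certificate if, for each pair, it has an ancestor $v$ of colour $j$ with $M(v)=M$. The certificate \emph{pins} a vertex if, for some pair, the vertex has colour $j$ and depth less than $|M|-1$.

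Suppose two leaves satisfy the certificate and their least common ancestor $u$ is pinned. Then they have ancestors $v$ and $v'$, in different subtrees of $u$, that have the colour of $u$ and satisfy $M(v)=M(v')$. The $vv'$-path with $v'$ removed is an anagram, a contradiction. So at most one child of a pinned vertex leads to a satisfying leaf. Consequently, a uniformly random leaf satisfies the certificate and has at least $t$ pinned ancestors with probability at most $2^{-t}$.

Below we describe certificates by a fixed prefix-free binary code. By Kraft's inequality and the union bound, there is a leaf $z$ with the following property.
\begin{quote}
$(**)$ If $z$ satisfies a certificate that has a description of length $\lambda$, then the certificate pins at most $\lambda$ ancestors of $z$.
\end{quote}

List the $h$ proper ancestors of $z$, starting from the root. For $0\leq r\leq H$, cut this list into \emph{$r$-windows} of length $2^r$. Let $p_r$ be the sum, over all $r$-windows, of the number of distinct colours in the window. Put $q_r:=p_r/h$ and $\sigma_r:=q_r+\dots+q_H$. Then
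\[
q_0=1,\qquad q_H\leq2^{-\gamma},\qquad q_{r+1}\leq q_r\leq2q_{r+1}.
\]

Let $r<R\leq H$, and let $\mathcal W$ be a set of $r$-windows. Consider the certificate that contains the colour of $v$ paired with $M(v)$, for every $v$ in a window of $\mathcal W$. We describe it by the following data.
\begin{enumerate}[(i)]
\item The numbers $r$, $R$ and $|\mathcal W|$, and the set of colours in the whole list. This takes $O(H)+c$ bits.
\item For $s=H,\ldots,R+1$, and for each colour in each $s$-window, two bits saying which halves of the window contain it. This takes $2\sum_{s>R}p_s$ bits.
\item The multiplicity of each colour in each $R$-window containing it. These are $p_R$ positive integers with sum $h$, so $\lceil\log\binom h{p_R}\rceil\leq p_R\log(e/q_R)+1$ bits suffice.
\item For each $W\in\mathcal W$, its position and colour sequence, in $O(2^rH)$ bits. Also, for each colour of the $R$-window containing $W$, the number of its occurrences in that window before $W$, in $O(H)$ bits per colour.
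\end{enumerate}
These data determine the certificate. The length of each field is determined by the earlier fields, so the code is prefix-free.

Suppose that $\theta:=2c/p_r\leq1$, and put each $r$-window into $\mathcal W$ independently with probability $\theta$. Consider a colour that occurs in $m$ of the $r$-windows. Each of these windows that precedes the last selected one contains a pinned vertex of that colour. The expected number of such windows is at least $m-1/\theta$. So the expected number of pinned ancestors of $z$ is at least $p_r-c/\theta=p_r/2$. By $(**)$, this is at most the expected length of the description. Dividing by $h$ gives
\begin{equation}\label{eq:transfer}
q_r=O\Big(\frac{H+c}h+\sigma_R+q_R\log\frac e{q_R}+\theta H+\theta2^{R-r}Hq_R\Big).
\end{equation}

Fix $\eps\in(0,1/4)$. Note that $2^{\eps\gamma}$ grows faster than any power of $H$.

\begin{claim*}
There is a constant $C\geq1$ such that the following holds for large $H$. Suppose that $0\leq x\leq(\frac12-\eps)\gamma$ and $\sigma_r\geq2^{-x}$. Then $r':=r+\lfloor(1-2\eps)\gamma-x\rfloor$ satisfies $r'\leq H$ and $\sigma_{r'}\geq\sigma_r/(C\gamma)$.
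\end{claim*}

\begin{proof}
Put $R:=r'+\lfloor\eps\gamma\rfloor$, so that $R-r\leq(1-\eps)\gamma-x$. We have $q_r\geq2^{-x}/(H+1)$. If $R>H$ then $q_r\leq2^{H-r}q_H\leq2^{-x-\eps\gamma}$, a contradiction. So $R\leq H$.

Next, $\theta\leq2(H+1)2^{x-\gamma}<1$. Since $2x-\gamma\leq-2\eps\gamma$, both $\theta H$ and $(H+c)/h$ are $o(q_r)$. Moreover $\theta2^{R-r}H\leq2H(H+1)2^{-\eps\gamma}\leq1$. Finally, $q_R\geq2^{r-R}q_r\geq2^{-\gamma}/(H+1)$, so $\log(e/q_R)=O(\gamma)$.

Now \eqref{eq:transfer} gives $q_r=O(\sigma_R+\gamma q_R)$. Since $\sigma_{r'}\geq\sigma_R$ and $\sigma_{r'}\geq\eps\gamma q_R$, we have $q_r=O(\sigma_{r'})$. Hence $\sigma_r\leq\sigma_{r'}+\gamma q_r=O(\gamma\sigma_{r'})$.
\end{proof}

Start at $r=0$, where $\sigma_0\geq1$. Apply the claim repeatedly, with $x=i\log(C\gamma)$ for $i=0,1,2,\ldots$, for as long as $x\leq(\frac12-\eps)\gamma$. The increments of $r$ add up to at most $H$, so
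\[
H\geq(1-o(1))\frac{\gamma^2}{\log\gamma}\int_0^{1/2-\eps}(1-2\eps-y)\,dy
=(1-o(1))\cdot2a^2H\cdot\frac38(1-2\eps)^2 .
\]
Letting $H\to\infty$ and then $\eps\to0$ gives $a^2\leq4/3$.
\end{proof}

\section{Upper bounds for $\phi$ on trees}

Both constructions develop an idea from the colouring of $T_h$ by Wilson and Wood \cite{WW}. There, a colour is reused at many depths, and the next level records which way a path turned. We let one vertex record many turns. The \emph{top} of a path in a rooted tree is its vertex of least depth.

\subsection{Complete binary trees}

The next theorem and Theorem~\ref{thm:binarylower} together prove Theorem~\ref{thm:binary}.

\begin{theorem}\label{thm:binaryupper}
The tree $T_h$ has a colouring with at most $h\,2^{-(2/\sqrt3-o(1))\sqrt{\log h\log\log h}}$ colours in which every path contains some colour an odd number of times.
\end{theorem}

\begin{proof}
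Let $h$ be large and put $\kappa:=\lfloor\sqrt{\log h}\rfloor$. Let $I$ be the largest integer with $\kappa^{3I(I+1)/2}\leq h$. Define
\[
L_{-1}:=\kappa^{I+1}\qquad\text{and}\qquad L_i:=\kappa^{2I-1-i}L_{i-1}\quad(0\leq i\leq I).
\]
Then $L_I=\kappa^{3I(I+1)/2}\leq h$.

A depth $d\in\{0,\ldots,h\}$ has \emph{rank} $I+1$ if $L_{I-1}$ divides $d$. Its \emph{base colour} is then $d$ itself. Otherwise its rank is the largest $i\leq I$ such that $\kappa^i$ divides $d$, and its base colour is
\[
\big(i,\ \lfloor d/L_i\rfloor,\ d\bmod L_{i-1}\big).
\]
Rank $i\leq I$ has at most $(h/L_i+1)L_{i-1}/\kappa^i\leq2h\kappa^{1-2I}$ base colours. The same bound holds for rank $I+1$.

If $v$ has depth greater than $d\geq0$, let $b_d(v)\in\{0,1\}$ indicate which child of its ancestor at depth $d$ leads to $v$. Put $b_d(v):=0$ for $d<0$. The colour of a vertex $v$ at depth $e$ is the base colour of $e$, together with the following data.
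\begin{itemize}
\item If $e$ has rank $i\in\{1,\ldots,I\}$, include the \emph{record} $\big(b_{e-s\kappa^{i-1}}(v)\big)_{s=1}^{2\kappa}$.
\item Suppose $e\equiv1+\kappa y\pmod{\kappa^I}$ with $0\leq y<\kappa^{I-1}$, so that $e$ has rank $0$. Let $e'$ be the next multiple of $\kappa^I$ after $e$, and put $g(v):=b_{e'-(y+1)L_{I-1}}(v)$. Include the \emph{check bit} $g(v)+g(v^-)\bmod2$. Here $v^-$ is the ancestor of $v$ at depth $e-\kappa^I$, and $g(v^-):=0$ if there is no such ancestor.
\end{itemize}
The number of colours is at most $2(I+2)4^\kappa h\kappa^{1-2I}$. This has the required form, because
\[
2I\log\kappa=(2/\sqrt3+o(1))\sqrt{\log h\log\log h}
\qquad\text{and}\qquad
2(I+2)4^\kappa\kappa=2^{O(\sqrt{\log h})}.
\]

Suppose every colour occurs an even number of times on a path $P$. Let its top have depth $d$, and let its ends $v$ and $w$ have depths $d_v\leq d_w$. Put $J:=\{d_v+1,\ldots,d_w\}$. Each depth in $\{d+1,\ldots,d_v\}$ occurs twice on $P$. So every base colour occurs an even number of times on $\{d\}\cup J$. In particular $J$ is non-empty. Let $i$ be the largest rank in $J$.

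The depths of rank $i$ in $J$ have distinct base colours. This is clear if $i=I+1$. Otherwise $J$ contains no multiple of $L_{i-1}$, since such a multiple has rank greater than $i$, and so the elements of $J$ are distinct modulo $L_{i-1}$. It follows that $J$ contains exactly one depth $d'$ of rank $i$, and that $d'$ has the base colour of $d$. Therefore $i\leq I$, the difference $d'-d$ is a positive multiple of $L_{i-1}$, and $\lfloor d/L_i\rfloor=\lfloor d'/L_i\rfloor$.

First suppose $i<I$. Then $J$ contains no multiple of $L_i$, so $d_w-d<L_i$. One of the first two multiples of $\kappa^{i+1}$ after $d$ has rank $i+1$; call it $e$. We have
\[
d<e\leq d+2\kappa^{i+1}\leq d+L_{i-1}\leq d_w .
\]
The base colour of $e$ determines $e$ modulo $L_i$, so it occurs at no other depth of $P$. There are one or two vertices of $P$ at depth $e$. If there are two, their records differ in the entry $b_d$. So some colour occurs exactly once on $P$, a contradiction.

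Now suppose $i=I$. Then $J$ contains only one multiple of $\kappa^I$, so $|J|<2\kappa^I\leq L_{-1}$. All depths in $J$ therefore have distinct base colours, which forces $J=\{d'\}$. Thus $d_v=d'-1$ and $d_w=d'$. Write $d'-d=(y+1)L_{I-1}$. Then $0\leq y<\kappa^{I-1}$, since $L_I=\kappa^{I-1}L_{I-1}$.

Add, modulo $2$, the check bits on $P$ at depths congruent to $1+\kappa y$ modulo $\kappa^I$. A colour determines whether its vertices contribute to this sum, and what they contribute, so the sum is $0$. The top of $P$ does not contribute. So we get the same sum by adding along the two paths from the root to $v$ and to $w$. These two sums telescope to the values of $g$ at the ancestors of $v$ and $w$ of depth $d'-\kappa^I+1+\kappa y$. The total is $b_d(v)+b_d(w)=1$, a contradiction.
\end{proof}

\subsection{Arbitrary trees}

\begin{restate}{thm:trees}
The maximum of $\phi(T)$ over all trees $T$ on $n$ vertices is $\Theta(\log n/\log\log n)$.
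\end{restate}

\begin{proof}
Wilson and Wood \cite{WW} proved that $c$ colours do not suffice for the complete $d$-ary tree of height $h$ if $d^c\leq(d/c)^h$. Taking $d=c^2$ and $h=2c$, with $c\geq2$, gives the lower bound.

For the upper bound, root $T$ and put $d:=\lceil(\log n)^{1/3}\rceil$ and $H:=\lfloor\log_dn\rfloor$. Let $s(v)$ be the order of the subtree rooted at $v$. Delete each edge whose ends have different values of $\lfloor\log_ds(\cdot)\rfloor$, and call the components \emph{pieces}. A piece has fewer than $d$ vertices with no child in the piece, because the subtrees rooted at these vertices are disjoint. The \emph{generation} of a piece is the number of other pieces on its path to the root, which is at most $H$. Its \emph{phase} is $\lfloor\text{generation}/d\rfloor$. Vertices inherit these numbers from their pieces.

The top vertex of a piece is a \emph{head}. Any other vertex is a \emph{fork} if it has at least two children in its piece, and is \emph{plain} otherwise. Each piece has fewer than $d$ forks. Deleting the edges from forks to their children splits a piece into at most $2d$ \emph{segments}. Colour $T$ from the root downwards, using disjoint palettes as follows.
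\begin{enumerate}[(i)]
\item Each generation has four colours, and a long anagram-free word on them \cite{Ker}. The $i$th plain vertex on a path down from a head, within its piece, receives the $i$th letter.
\item Each phase has $2d$ colours for forks. The forks of a piece receive distinct colours. They avoid the colour of the parent of every head on the path from the root to this piece, including its own head. Fewer than $d$ of these parents are in the same phase, so this is possible.
\item A head whose generation is divisible by $d$ is coloured by a pair: its generation, and the parity of the number of its ancestors that are forks of the preceding phase.
\item Each non-zero residue modulo $d$ has $\lfloor H/d\rfloor+2d+1$ colours, for the heads with generation in that residue class. These heads avoid the colours of their ancestors. Two such heads receive different colours if their parents lie in different segments of one piece.
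\end{enumerate}
This uses $O(H+d^2)=O(\log n/\log\log n)$ colours.

Let $P$ be a path with top $u$, and let $\Pi$ be the piece containing $u$. If $u$ is a head, its colour occurs only once on $P$. If $u$ is plain, then $P\cap\Pi$ descends from $u$. So the colours on $P$ from the palette of $u$ form a non-empty block of an anagram-free word. Restricting an anagram to a palette that occurs in it gives an anagram, so $P$ is not an anagram.

Now let $u$ be a fork. If $P\subseteq\Pi$, or if $P\cap\Pi=\{u\}$, then the colour of $u$ occurs only once on $P$ by (ii). Assume neither holds.

Suppose $P$ reaches the next phase, and consider its one or two heads in the first generation of that phase. By (iii), one of them has a colour that occurs only once on $P$, unless there are two with the same colour. In that case the two components of $P-u$ contain the same number, modulo $2$, of forks in the phase of $u$. Counting $u$, the fork palette of that phase is used an odd number of times on $P$.

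Finally, suppose $P$ stays in the phase of $u$. It contains one or two heads of the next generation, and no other vertex coloured from their palette. If there are two, their parents lie in different segments, because $P$ uses an edge from $u$ to a child in $\Pi$. By (iv), some colour occurs only once on $P$. In no case is $P$ an anagram.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:planar} falls short of the upper bound $O(\sqrt n)$ by a factor of $\log n$, and we have not been able to remove this factor. It comes from the harmonic sums in Step~1. Are there planar graphs with $\phi=\Omega(\sqrt n)$?

The graphs in Theorem~\ref{thm:cubic} contain many triangles, and the proof depends on them. Does a random cubic graph have linear $\phi$? More generally, does every family of cubic expanders? We have not tried to optimise the constants in Theorem~\ref{thm:k}. Using each colour at most $k-1$ times shows that $\phi_k(G)\leq\lceil n/(k-1)\rceil$, and it would be interesting to know whether cubic graphs attain the order $n/k$.

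Finally, Theorems~\ref{thm:binary} and~\ref{thm:trees} show that the maximum of $\phi$ over $n$-vertex trees of maximum degree $3$ lies between $(\log n)^{1-o(1)}$ and $O(\log n/\log\log n)$. Is the complete binary tree essentially extremal among these trees?

\end{document}
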